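\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[A direct proof of the cohomological obstruction to lifting]
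{A direct proof of the cohomological obstruction \\ to the local lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana, Spaas and Wiersma showed that, in the presence of relative property (T), finite dimensional projective representations with small non-trivial cocycles prevent a full group C$^*$-algebra from having the local lifting property. We give a short proof of their theorem, in full generality, starting from the definitions of the two properties. The key observation is that any invariant vector in an infinite tensor product determines an invariant line in all but finitely many of the factors. The same observation proves their theorem on cocycles of probability measure preserving actions.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Kirchberg's {\it local lifting property} (LLP) \cite{Ki93} asks that unital completely positive (u.c.p.) maps from a given C$^*$-algebra into quotients can be lifted on finite dimensional operator systems. The {\it lifting property} (LP) asks for a lift on the whole algebra. Groups $\Gamma$ for which $C^*(\Gamma)$ fails the LP were shown to exist by Ozawa \cite{Oz04}, and the first examples failing the LLP are due to Thom \cite{Th10}. Ioana, Spaas and Wiersma then found the following criterion, which is the main theorem of \cite{ISW20}.

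\begin{main}[{\cite[Theorem A]{ISW20}}]\label{A}
Let $\Lambda<\Gamma$ be countable groups such that $(\Gamma,\Lambda)$ has the relative property (T). Suppose that $\pi_n:\Gamma\to\cU(\cH_n)$, $n\in\N$, are projective representations on non-zero finite dimensional Hilbert spaces, whose cocycles $c_n\in\mathrm Z^2(\Gamma,\T)$ satisfy:
\begin{enumerate}
\item no $c_n$ restricts to a coboundary on $\Lambda$, and
\item $c_n\to 1$ pointwise on $\Gamma\times\Gamma$.
\end{enumerate}
Then $C^*(\Gamma)$ fails the \emph{LLP}.
\end{main}

They deduced that the LLP fails for $\Z^2\rtimes\SL_2(\Z)$, and hence for $\SL_n(\Z)$, $n\geq 3$. Recently, Ioana \cite{Io26} and Roydor \cite{Ro26a} proved by other means that it also fails for $\mathbb F_2\times\mathbb F_2$. This recovers the case of $\SL_n(\Z)$ for $n\geq 4$, but does not give Theorem \ref{A}.

Two proofs of Theorem \ref{A} appear in \cite[Section 3]{ISW20}. Both quote a lemma of Nicoara, Popa and Sasyk on projective representations \cite[Lemma 1.1]{NPS07}, as does Roydor's recent refinement of the argument \cite[Section 4]{Ro26b}. That lemma rests in turn on Jolissaint's theorem \cite{Jo05}: under relative property (T), almost invariant vectors are {\it close} to $\Lambda$-invariant ones. (This is easy for normal $\Lambda$, but not in general.) In addition, the first proof uses Kirchberg's theorem on lifting to QWEP algebras and a Stinespring dilation, and the second uses a tracial ultraproduct and Kirchberg's tensor product characterization of the LLP.

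The purpose of this note is to prove Theorem \ref{A} with none of these tools. Besides the definitions, we need only infinite tensor products of Hilbert spaces and the fact that a positive operator of trace $1$ has at most one eigenvalue larger than $\frac12$, counted with multiplicity.

The argument can be run fiber by fiber over a probability space, and then it gives the other main technical result of \cite{ISW20}. Below, $R$ is the hyperfinite II$_1$ factor, $\omega$ is a free ultrafilter on $\N$, and embeddings into $R^\omega$ are, as usual, trace preserving.

\begin{main}[{\cite[Theorem C]{ISW20}}]\label{B}
Let $\Lambda<\Gamma$ be countable groups such that $(\Gamma,\Lambda)$ has the relative property (T). Let $\Gamma\curvearrowright^\sigma(X,\mu)$ be a measure preserving action on a standard probability space, with $\Lambda$ acting ergodically. Suppose that $c_n\in\mathrm Z^2(\Gamma,\rL^0(X,\T))$, $n\in\N$, are cocycles, none of which restricts to a coboundary on $\Lambda$, and that $\|c_n(g,h)-1\|_2\to0$ for all $g,h\in\Gamma$.

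Then $C^*(\Gamma)$ fails the \emph{LP}. If each $\rL^\infty(X)\rtimes_{\sigma,c_n}\Gamma$ embeds into $R^\omega$, then it fails the \emph{LLP}.
\end{main}

\subsection*{Outline of the proof of Theorem \ref{A}}
As in \cite{ISW20}, the LLP is contradicted by a spectral gap for projective representations whose cocycle is non-trivial on $\Lambda$ (Proposition \ref{gap}). The existence of the gap is due to \cite{NPS07}; see also \cite[Claim 3.1]{ISW20}. What is new here is its proof.

Suppose that projective representations $\rho_n$ have more and more invariant unit vectors $\xi_n$. We apply relative property (T) once, to $\bigotimes_n(\rho_n\ot\overline{\rho_n})$, and get a $\Lambda$-invariant unit vector $\eta$. We do not know where $\eta$ lies, and we do not need to: {\it every} vector of an infinite tensor product almost agrees with the reference vector in the distant factors. So, for large $n$, the partial trace of $\eta$ on the space of $\rho_n$ has an eigenvalue larger than $\frac12$. Its eigenspace is a $\Lambda$-invariant line, which trivializes the cocycle on $\Lambda$. This one step replaces both Jolissaint's theorem and the perturbation argument leading from it to an invariant line.

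The passage from $\rho$ to $\rho\ot\overline\rho$ and the use of a rank one spectral projection come from \cite{NPS07}. Infinite products also have a history in this subject. The closest precedent is the proof of Jolissaint's theorem by Peterson and Popa \cite[Appendix]{PP05}, which uses infinite products of positive definite functions. Badea and Grivaux \cite{BG17} use infinite tensor products of representations to study Kazhdan sets.

To finish, we apply a local lift to the gap inequality and evaluate in one vector. This is the computation behind the second proof in \cite[Section 3.3]{ISW20}, itself modelled on \cite{Pi06}, but done in a single matrix algebra. The gap is also used to exclude a single local lift in \cite[Theorem 4.3]{Ro26b}.

\subsection*{Organization of the paper}
Section \ref{prelim} contains the definitions and two elementary facts about Hilbert spaces. Theorem \ref{A} is proved in Section \ref{secA}. Section \ref{secB}, which is not needed for Theorem \ref{A}, treats Theorem \ref{B}.

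\section{Preliminaries}\label{prelim}

\subsection{Definitions}
A unital C$^*$-algebra $C$ has the LLP if for every unital C$^*$-algebra $B$, closed two-sided ideal $J\subset B$, u.c.p. map $\Phi:C\to B/J$ and finite dimensional operator system $E\subset C$, there is a u.c.p. map $E\to B$ lifting $\Phi_{|E}$. It has the LP if the same holds with $E=C$. We write $u_g$, $g\in\Gamma$, for the canonical unitaries of $C^*(\Gamma)$.

A pair of countable groups $\Lambda<\Gamma$ has the {\it relative property (T)} if it has a {\it Kazhdan pair} $(Q,\delta)$. This means that $Q\subset\Gamma$ is finite, $\delta>0$, and a unitary representation $\theta$ of $\Gamma$ has a non-zero $\Lambda$-invariant vector as soon as some unit vector $\zeta$ satisfies $\max_{g\in Q}\|\theta(g)\zeta-\zeta\|\leq\delta$. The formulation in terms of almost invariant vectors is equivalent: if there is no Kazhdan pair, then a direct sum of counterexamples has almost invariant vectors and no non-zero $\Lambda$-invariant vector.

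A {\it projective representation} with {\it cocycle} $c:\Gamma\times\Gamma\to\T$ is a map $\rho:\Gamma\to\cU(\cH)$ with $\rho(g)\rho(h)=c(g,h)\rho(gh)$. Its conjugate $\overline\rho$ on $\overline\cH$ has cocycle $\overline c$, so $\rho\ot\overline\rho$ is a unitary representation. We say that $c$ is a {\it coboundary on $\Lambda$} if there is $b:\Lambda\to\T$ with $c(h,k)=b(h)b(k)b(hk)^{-1}$ for all $h,k\in\Lambda$. This holds whenever $\rho(\Lambda)$ preserves a line $\C v$: define $b$ by $\rho(h)v=b(h)v$.

\subsection{Infinite tensor products}\label{itp}
We recall a construction of von Neumann \cite{vN39}. Given Hilbert spaces $\cK_n$ with unit vectors $\zeta_n$, embed $\cK_{\leq m}=\cK_1\ot\dots\ot\cK_m$ into $\cK_{\leq m+1}$ by $w\mapsto w\ot\zeta_{m+1}$. The completion of the union is denoted by $\cK=\bigotimes_n(\cK_n,\zeta_n)$. It contains the unit vector $\zeta=\bigotimes_n\zeta_n$.

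Let $U_n\in\cU(\cK_n)$ satisfy $\sum_n\|U_n\zeta_n-\zeta_n\|<\infty$, and put $W_n=U_1\ot\dots\ot U_n\ot1\in\cU(\cK)$. If $w\in\cK_{\leq m}$ and $n>m$, then $\|W_nw-W_{n-1}w\|=\|w\|\,\|U_n\zeta_n-\zeta_n\|$. Hence $W_n$ converges strongly, and so does $W_n^*$, for the same reason. The limit $U=\bigotimes_nU_n$ is therefore unitary, and
\begin{equation}\label{sum}
\|U\zeta-\zeta\|\leq\sum_n\|U_n\zeta_n-\zeta_n\|.
\end{equation}
Since multiplication of unitaries is strongly continuous, such operators multiply factor by factor.

\subsection{The line determined by a tensor}

\begin{lemma}\label{line}
Let $\cH,\cL$ be Hilbert spaces. To each unit vector $\eta\in\cH\ot\cL$ one can assign a projection $P(\eta)\in\bB(\cH)$ of rank at most one, in such a way that:
\begin{enumerate}
\item $P((U\ot V)\eta)=UP(\eta)U^*$ for all $U\in\cU(\cH)$ and $V\in\cU(\cL)$, and
\item $P(\eta)\neq0$ if $\|(p\ot1)\eta\|^2>\frac12$ for some rank one projection $p\in\bB(\cH)$.
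\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\sum_j\eta_j\ot f_j$ with $(f_j)$ orthonormal. The partial trace $T_\eta=\sum_j\langle\,\cdot\,,\eta_j\rangle\eta_j$ is a positive operator of trace $1$, characterized by
$$\Tr(T_\eta a)=\langle(a\ot1)\eta,\eta\rangle,\quad\text{for all $a\in\bB(\cH)$.}$$
Let $P(\eta)=\mathbf 1_{(\frac12,1]}(T_\eta)$. Its rank is at most one because $\Tr(T_\eta)=1$. The displayed identity gives $T_{(U\ot V)\eta}=UT_\eta U^*$, which proves (1). With $a=p$, it gives $\|T_\eta\|\geq\|(p\ot1)\eta\|^2$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{Spectral gap for projective representations}

\begin{proposition}\label{gap}
Suppose that $(\Gamma,\Lambda)$ has the relative property (T). There are a finite set $F\subset\Gamma$ and $\kappa>0$ such that
$$\sum_{g\in F}\|\rho(g)\xi-\xi\|^2\geq\kappa$$
for every projective representation $\rho$ of $\Gamma$ whose cocycle is not a coboundary on $\Lambda$, and every unit vector $\xi$.
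\end{proposition}

\begin{proof}
Fix a Kazhdan pair $(Q,\delta)$ and finite sets $Q=F_1\subset F_2\subset\cdots$ with union $\Gamma$. If the statement is false, then there are projective representations $\rho_n:\Gamma\to\cU(\cH_n)$, whose cocycles are not coboundaries on $\Lambda$, and unit vectors $\xi_n\in\cH_n$ such that
\begin{equation}\label{fast}
\|\rho_n(g)\xi_n-\xi_n\|\leq2^{-n-1}\delta,\quad\text{for all $n\geq1$ and $g\in F_n$.}
\end{equation}
For $g\in F_n$, the unitary $\rho_n(g)\ot\overline{\rho_n(g)}$ moves $\xi_n\ot\overline{\xi_n}$ by at most $2^{-n}\delta$. By Section \ref{itp}, we obtain a unitary representation
$$\theta=\bigotimes_n(\rho_n\ot\overline{\rho_n})\quad\text{of $\Gamma$ on}\quad\cK=\bigotimes_n(\cH_n\ot\overline{\cH_n},\,\xi_n\ot\overline{\xi_n}),$$
and $\|\theta(g)\zeta-\zeta\|\leq\delta$ for $g\in Q$ by \eqref{sum}. So there is a $\theta(\Lambda)$-invariant unit vector $\eta\in\cK$.

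For each $n$, collect all factors other than $\cH_n$ to write $\cK=\cH_n\ot\cL_n$ and $\theta(g)=\rho_n(g)\ot V_n(g)$, with $V_n(g)$ unitary. Let $p_n$ be the projection of $\cH_n$ onto $\C\xi_n$. Since $p_n\ot1$ is the identity on $\cK_{\leq m}$ for $n>m$, we have $(p_n\ot1)\eta\to\eta$. Choose $n$ with $\|(p_n\ot1)\eta\|^2>\frac12$. By Lemma \ref{line}, $P(\eta)\in\bB(\cH_n)$ has rank one, and
$$\rho_n(h)P(\eta)\rho_n(h)^*=P(\theta(h)\eta)=P(\eta),\quad\text{for all $h\in\Lambda$.}$$
Thus $\rho_n(\Lambda)$ preserves a line, so the cocycle of $\rho_n$ is a coboundary on $\Lambda$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Take $F$ and $\kappa$ from Proposition \ref{gap}, and let $E\subset C^*(\Gamma)$ be the span of $1$ and the $u_g,u_g^*$ with $g\in F$. Let $B=\prod_n\bB(\cH_n)$, and let $J$ be the ideal of sequences tending to $0$ in norm. Since $c_n\to1$, the map $g\mapsto(\pi_n(g))_n+J$ is a group homomorphism, so it extends to a unital $*$-homomorphism $C^*(\Gamma)\to B/J$. Suppose that $C^*(\Gamma)$ has the LLP. The coordinates of a lift on $E$ are u.c.p. maps $\psi_n:E\to\bB(\cH_n)$ with
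\begin{equation}\label{close}
\|\psi_n(u_g)-\pi_n(g)\|\to0,\quad\text{for all $g\in F$.}
\end{equation}

Represent $C^*(\Gamma)$ faithfully and unitally on a Hilbert space. The projective representation $g\mapsto u_g\ot\overline{\pi_n(g)}$ has cocycle $\overline{c_n}$, which is not a coboundary on $\Lambda$. Writing $\re a=\frac12(a+a^*)$, Proposition \ref{gap} says that
$$2\sum_{g\in F}\Big(1-\re\big(u_g\ot\overline{\pi_n(g)}\big)\Big)\geq\kappa1\quad\text{in }E\ot\bB(\overline{\cH_n}).$$
As $\psi_n$ is u.c.p., this remains true with $\psi_n(u_g)$ in place of $u_g$. Let $e_1,\dots,e_d$ be an orthonormal basis of $\cH_n$ and $\tau_n$ the normalized trace of $\bB(\cH_n)$. The unit vector $\Omega=d^{-1/2}\sum_ie_i\ot\overline{e_i}$ satisfies $\langle(a\ot\overline b)\Omega,\Omega\rangle=\tau_n(ab^*)$. Evaluating in $\Omega$, we get for every $n$ that
$$\kappa\leq2\sum_{g\in F}\big(1-\re\tau_n(\psi_n(u_g)\pi_n(g)^*)\big)\leq2\sum_{g\in F}\|\pi_n(g)-\psi_n(u_g)\|.$$
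This contradicts \eqref{close}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{B}}\label{secB}

Throughout this section, $\Gamma$, $\Lambda$ and $\sigma$ are as in Theorem \ref{B}. Put $A=\rL^\infty(X)$ and $\sigma_g(a)(x)=a(g^{-1}x)$, so that $\cU(A)=\rL^0(X,\T)$. A cocycle $c\in\mathrm Z^2(\Gamma,\cU(A))$ is a coboundary on $\Lambda$ if there are $b_h\in\cU(A)$ with $c(h,k)=b_h\sigma_h(b_k)b_{hk}^*$ for all $h,k\in\Lambda$.

\subsection{Spectral gap over a probability space}
By a {\it $c$-representation} we mean a Hilbert space $\cH$ with a unital normal representation of $A$, together with a map $\rho:\Gamma\to\cU(\cH)$ such that
$$\rho(g)\rho(h)=c(g,h)\rho(gh)\quad\text{and}\quad\rho(g)a\rho(g)^*=\sigma_g(a),\quad\text{for all $g,h\in\Gamma$, $a\in A$.}$$
Call $\xi\in\cH$ {\it tracial} if $\langle a\xi,\xi\rangle=\int_Xa\,\mathrm d\mu$ for all $a\in A$. The next statement is the part of \cite[Theorem 4.1]{ISW20} that Theorem \ref{B} requires.

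\begin{proposition}\label{gapX}
There are a finite set $F\subset\Gamma$ and $\kappa>0$ such that $\sum_{g\in F}\|\rho(g)\xi-\xi\|^2\geq\kappa$ whenever $c$ is not a coboundary on $\Lambda$, $\rho$ is a $c$-representation and $\xi$ is tracial.
\end{proposition}

\begin{proof}
Otherwise, there are cocycles $d_n$ that are not coboundaries on $\Lambda$, and $d_n$-representations $\rho_n$ on $\cH_n$ with tracial vectors $\xi_n$ satisfying \eqref{fast}.

We first pass to fibers. Replace $\cH_n$ by the closed span of $A\rho_n(\Gamma)\xi_n$, which is a separable faithful $A$-module, and then by a countably infinite multiple of it. By multiplicity theory, we may now assume that $\cH_n=\rL^2(X,\ell^2)$, with $A$ acting by multiplication. As $\xi_n$ is tracial, $\|\xi_n(x)\|=1$ almost everywhere. After a measurable change of orthonormal basis (Gram--Schmidt), $\xi_n$ is constant, equal to the first basis vector $e_1$. Operators commuting with $A$ are decomposable \cite[Corollary IV.8.16]{Ta01}, so there are measurable maps $r_n(g,\cdot):X\to\cU(\ell^2)$ such that, almost everywhere,
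$$(\rho_n(g)f)(gx)=r_n(g,x)f(x)\quad\text{and}\quad r_n(g,hx)r_n(h,x)\in\T\, r_n(gh,x).$$

We now repeat the proof of Proposition \ref{gap}. By \eqref{fast}, the function $x\mapsto2\sum_n\|r_n(g,x)e_1-e_1\|$ belongs to $\rL^2(X)$ for every $g\in\Gamma$, and has norm at most $\delta$ for $g\in Q$. Thus
$$s(g,x)=\bigotimes_n\big(r_n(g,x)\ot\overline{r_n(g,x)}\big)$$
is defined for almost every $x$ as a unitary on $\cK=\bigotimes_n(\ell^2\ot\overline{\ell^2},e_1\ot\overline{e_1})$. It is measurable in $x$ and satisfies $s(g,hx)s(h,x)=s(gh,x)$. Hence $(\theta(g)f)(gx)=s(g,x)f(x)$ defines a unitary representation of $\Gamma$ on $\rL^2(X,\cK)$. By \eqref{sum}, each $g\in Q$ moves the constant function $\zeta$ by at most $\delta$. So there is a non-zero $\eta\in\rL^2(X,\cK)$ with $\eta(hx)=s(h,x)\eta(x)$ for all $h\in\Lambda$ and almost every $x$. By ergodicity we may assume that $\|\eta(x)\|=1$.

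Let $P_n(x)=P(\eta(x))\in\bB(\ell^2)$ be given by Lemma \ref{line}, for the factor $\ell^2$ on which $r_n$ acts. This is measurable in $x$, since partial traces depend continuously on the vector and $\mathbf 1_{(\frac12,1]}$ is a Borel function. For almost every $x$, we get as before that $P_n(x)\neq0$ for all large $n$, and that
$$P_n(hx)=r_n(h,x)P_n(x)r_n(h,x)^*,\quad\text{for all $h\in\Lambda$ and all $n$.}$$
So for some $n$ the $\Lambda$-invariant set $\{x\mid P_n(x)\neq0\}$ has positive measure, and therefore full measure. Let $v(x)$ be the first non-zero vector among $P_n(x)e_1,P_n(x)e_2,\dots$, normalized to have length one. Since $v(x)$ spans the range of $P_n(x)$, for each $h\in\Lambda$ there is $b_h\in\cU(A)$ with $\rho_n(h)v=b_hv$. Then
$$d_n(h,k)b_{hk}v=\rho_n(h)\rho_n(k)v=\sigma_h(b_k)b_hv,\quad\text{for all $h,k\in\Lambda$.}$$
As $v(x)\neq0$ almost everywhere, $d_n$ is a coboundary on $\Lambda$. This is a contradiction.
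\end{proof}

\subsection{Proof of Theorem \ref{B}}
This deduction follows \cite[Section 4]{ISW20}. Take $F$ and $\kappa$ from Proposition \ref{gapX}. The twisted crossed product $M_n=A\rtimes_{\sigma,c_n}\Gamma$ has a normal tracial state $\tau_n$ extending $\int\cdot\;\mathrm d\mu$, and unitaries $v_n(g)$ with $v_n(g)v_n(h)=c_n(g,h)v_n(gh)$ and $v_n(g)av_n(g)^*=\sigma_g(a)$. Let $J\subset\prod_nM_n$ be the ideal of sequences with $\|x_n\|_2\to0$. Then $u_g\mapsto(v_n(g))_n+J$ defines a unital $*$-homomorphism $\Phi:C^*(\Gamma)\to\prod_nM_n/J$.

Suppose that one of the two assertions fails. We claim that there are u.c.p. maps $\psi_n:C^*(\Gamma)\to M_n$ such that
\begin{equation}\label{closeX}
\|\psi_n(u_g)-v_n(g)\|_2\to0,\quad\text{for all $g\in F$.}
\end{equation}
If $C^*(\Gamma)$ has the LP, take the coordinates of a lift of $\Phi$. Suppose instead that it has the LLP and that $M_n\subset R^\omega$ for all $n$. Let $q:\ell^\infty(\N,R)\to R^\omega$ be the quotient map. We may view $\Phi$ as a map into the quotient of $B=\prod_n\ell^\infty(\N,R)$ by the ideal $\{(y_n)\mid\|q(y_n)\|_2\to0\}$. Lift it on the operator system generated by $\{u_g\mid g\in F\}$. Since $R$ is injective, so is $B$, and the lift extends to a u.c.p. map $(\Psi_n)_n:C^*(\Gamma)\to B$. Composing $q\circ\Psi_n$ with the trace preserving conditional expectation onto $M_n$ gives $\psi_n$. This proves the claim.

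Fix $n$, and let $\cH$ be the Stinespring space of $\psi_n$, that is, the separation and completion of $C^*(\Gamma)\ot_{\mathrm{alg}}M_n$ for the form $\langle a\ot x,b\ot y\rangle=\tau_n(y^*\psi_n(b^*a)x)$. Multiplication gives a left action of $C^*(\Gamma)$ and a commuting normal right action of $M_n$. Let $A$ act from the right. Then $\rho(g)w=u_g\,w\,v_n(g)^*$ defines a $\overline{c_n}$-representation on $\cH$. The vector $\xi=1\ot1$ is tracial, and $\langle\rho(g)\xi,\xi\rangle=\tau_n(\psi_n(u_g)v_n(g)^*)$. By Proposition \ref{gapX},
$$\kappa\leq2\sum_{g\in F}\big(1-\re\tau_n(\psi_n(u_g)v_n(g)^*)\big)\leq2\sum_{g\in F}\|v_n(g)-\psi_n(u_g)\|_2.$$
Since $n$ is arbitrary, this contradicts \eqref{closeX}. \hfill$\blacksquare$

\end{document}
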